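# Post-Newtonian expansions to all orders for a relativistic gas with a physical vacuum boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that smooth solutions of the relativistic Euler equations with a physical vacuum boundary depend smoothly on $c^{-2}$, up to the free boundary and up to $c=\infty$. This holds in every dimension, for every $\gamma>1$, with vorticity and variable entropy, and without symmetry. The post-Newtonian expansion is therefore valid to all orders in every $C^k$ norm, on any compact time interval on which the Newtonian solution is smooth. For expanding flows it is valid uniformly for all $t\ge0$. We also obtain global relativistic solutions without symmetry.

## 1. Introduction

### 1.1 The problem

Fix $d\ge1$ and $\gamma>1$, and put $\kappa=\gamma-1$, $\alpha=1/\kappa$, $\varepsilon=c^{-2}$. In Minkowski space the baryon density $n$, velocity $v$ and specific entropy $s$ satisfy
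$$
\begin{gathered}
\partial_t(n\Gamma)+\operatorname{div}(n\Gamma v)=0,\qquad \partial_ts+v\cdot\nabla s=0,\\
\partial_t(nH\Gamma^2v)+\operatorname{div}(nH\Gamma^2v\otimes v)+\nabla p=0 .
\end{gathered}\tag{1}
$$
Here $\Gamma=(1-\varepsilon|v|^2)^{-1/2}$, $H=(\rho+\varepsilon p)/n$, and $\rho$ is the mass-energy density. With $q=n^\kappa$, we allow any equation of state
$$
p=r^{\alpha+1},\qquad r=q\,m(\varepsilon,q,s),\qquad H=1+\varepsilon q\,H_1(\varepsilon,q,s).
$$
We assume that $m,H_1$ are smooth on an open set $O\subset\mathbb R^3$ containing $\{\varepsilon q=0\}$, and that $m,H,r_q>0$ there. Two examples are:

- $p=\rho^\gamma$, the law of [LMM], for which $m=(1-\varepsilon q)^{-1}$ and $H=m^{\alpha+1}$;
- the ideal gas $p=e^sn^\gamma$, for which $m=e^{s/(\alpha+1)}$ and $H_1=(\alpha+1)e^s$.

At $\varepsilon=0$, (1) is the classical Euler system. A state $(\varepsilon,q,s,v)$ is *admissible* if $(\varepsilon,q,s)\in O$, $\varepsilon|v|^2<1$ and
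$$
\lambda:=1-\kappa\varepsilon q|v|^2H_q/H>0 .
$$
Physically $\kappa qH_q/H=c_s^2/c^2$, where $c_s$ is the sound speed, so $\lambda>0$ follows from $|v|<c$ and $c_s\le c$. Negative $\varepsilon$ is allowed as a technical device.

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain, and write $C^\infty=C^\infty(\overline\Omega)$. Fix $w\in C^\infty$ with $w>0$ in $\Omega$, and $w=0$, $\nabla w\ne0$ on $\partial\Omega$. In terms of the flow map $\eta(t,x)$, with $v=\partial_t\eta$ and $s=s(x)$, system (1) becomes
$$
\partial_t(H\Gamma v)+a\,(D\eta)^{-T}\nabla r=0,\qquad
q=\mu^2gw\,(\Gamma\det D\eta)^{-\kappa},\qquad a=\frac{(\alpha+1)m^\alpha}{\Gamma}.\tag{2}
$$
The constant $\mu$ and the positive function $g(x)$ specify the initial density. For $\mu\neq0$ we have $c_s^2\approx q\approx w$, which is the physical vacuum condition.

A *datum* is an element
$$
\mathfrak d=(\varepsilon,\mu,g,s,\eta_0,v_0)\in\mathcal D:=\mathbb R^2\times(C^\infty)^{2+2d},
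$$
where $(\eta_0,v_0)=(\eta,v)|_{t=0}$. It is admissible if, throughout $\overline\Omega$, $g>0$, $\det D\eta_0>0$ and the initial state is admissible.

Let $I=[0,T]$ or $I=[0,\infty)$. A solution $\eta\in C^\infty(I\times\overline\Omega)$ of (2) is *regular* if its states stay in a compact set of admissible states and
$$
\inf_{I\times\overline\Omega}(1+t)^{-d}\det D\eta>0,\qquad \sup_I\|v(t)\|_{C^k}<\infty\quad\text{for all }k.\tag{3}
$$
For compact $I$, (3) says only that $\det D\eta>0$. For $I=[0,\infty)$ it says that the gas expands linearly, and we shall see that $v$ and $\eta/(1+t)$ then converge in $C^\infty$ to a map $v_\infty$.

A regular solution is *embedded* if each $\eta(t)$, and also $v_\infty$ when $I=[0,\infty)$, is injective on $\overline\Omega$. It then defines a solution of (1) on the moving domain $\eta(t,\Omega)$.

### 1.2 Previous results

Li, Mai and Marcati [LMM] treated cylindrically symmetric flows with $p=\rho^2$. They proved existence on a short interval independent of $c$, and convergence to the Newtonian solution in $C^0$ at the rate $c^{-2}$. They state an extension to other $\gamma$ without proof. Related limit theorems are due to Mai and Cao [MC] in one dimension, and to Mai and Mei [MM] for symmetric Euler–Poisson flows. Oliynyk's Newtonian limit for the Einstein–Euler system [O] needs no symmetry, but its class of densities excludes a physical vacuum.

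Without symmetry, the Newtonian physical vacuum problem is locally well posed [CS, JM, IT]. Disconzi, Ifrim and Tataru [DIT] proved low-regularity local well-posedness for the relativistic problem with $p=\rho^\gamma$ and fixed $c$. For the relativistic ideal gas, Luczak [Lu] proved estimates for the linearized equations.

Global expanding Newtonian solutions were constructed in [Si, HJ, SS, PHJ]. The best relativistic result I know is that of Disconzi, Hu and Luo [DHL]. It gives spherically symmetric global solutions with small density, for $d=3$, $p=\rho^\gamma$ and $1<\gamma\le5/3$.

### 1.3 New results

**Theorem A (post-Newtonian expansion).** *Let $\varepsilon\mapsto\mathfrak d^\varepsilon$ be a smooth curve of data with first component $\varepsilon$, defined near $0$. For example, the initial density, velocity and entropy may be independent of $c$. Suppose that the Newtonian datum $\mathfrak d^0$ has a regular solution $\eta^{(0)}$ on $I$.*

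*Then there is $c_0$ such that, for $c\ge c_0$, the relativistic problem has a unique regular solution $\eta^c$ on the same interval $I$. It is embedded if $\eta^{(0)}$ is. There are smooth maps $\eta^{(j)}$, independent of $c$, such that $\mathcal R_N=\eta^c-\sum_{j=0}^Nc^{-2j}\eta^{(j)}$ satisfies*
$$
\sup_{t\in I}\Big(\frac{\|\mathcal R_N(t)\|_{C^k(\overline\Omega)}}{1+t}+\|\partial_t\mathcal R_N(t)\|_{C^k(\overline\Omega)}\Big)\le C_{N,k}\,c^{-2N-2}\tag{4}
$$
*for all $N,k\ge0$. The normalized density $(1+t)^{d\kappa}q/w$ has an expansion with the same uniform error bound.*

*If $p=\rho^\gamma$, $\eta_0=\mathrm{id}$, $\mu\ne0$, and $(\rho_0,v_0)$ is independent of $c$, then $\eta^{(1)}\not\equiv0$. Thus the rate $c^{-2}$ is exact for every such datum.*

**Theorem B (global solutions).** *Let $\eta_0=\mathrm{id}$, and let $g>0$, $s$, $v_0$ be smooth. Suppose that $Dv_0(x)$ has no eigenvalue in $(-\infty,0]$ for any $x\in\overline\Omega$, and let $c_0>\max|v_0|$.*

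*Then there is $\mu_0>0$ such that (2) has a regular solution on $[0,\infty)$ whenever $0\le\mu\le\mu_0$ and $c_0\le c\le\infty$. Estimate (4) holds uniformly in this range. If $\Omega$ is convex and $Dv_0+Dv_0^T>0$ on $\overline\Omega$, then $\mu_0$ can be chosen so that these solutions are embedded.*

Both theorems follow from the next one.

**Theorem C.**

*(a) Every admissible datum has a regular solution on some interval $[0,T]$. Regular solutions are unique.*

*(b) The set $\mathcal D_I$ of data having a regular solution on $I$ is open in $\mathcal D$. So is the subset for which the solution is embedded. For every $k$, the map $\mathfrak d\mapsto(\eta/(1+t),v)$ is $C^\infty$ from $\mathcal D_I$ to $C_b(I;C^k(\overline\Omega))$.*

Theorem A removes the symmetry assumption, the restriction on $\gamma$ and the short-time restriction of [LMM]. It replaces a first-order $C^0$ estimate by an expansion to all orders in every $C^k$. By Theorem C(a), it applies on some interval to every admissible Newtonian datum. Theorem B removes the symmetry, isentropy and $\gamma\le5/3$ assumptions of [DHL], with initial speeds arbitrarily close to $c$. For $p=\rho^\gamma$, Theorem C(a) is already contained in [DIT].

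We work with $C^\infty$ data, whereas [LMM, DIT, DHL] work at finite regularity. As in those papers, there is no gravitational field.

For compact $I$ the proofs apply unchanged to smooth bounded domains in $\mathbb R^{d-1}\times(\mathbb R/\mathbb Z)$, with $\eta-x$ periodic, because only derivatives of $\eta$ enter (2). This covers the cylinder of [LMM].

**Method.** The main tool is the energy (7), which gives estimates at every order using only Cartesian derivatives, with no separate vorticity estimate. Its weights are those of [JM], and its lowest level is the linearized energy of [IT, DIT]. We combine it with the Nash–Moser theorem, which was used at a physical vacuum by Makino [Ma] and Zhong [Z]. Logarithmic time is borrowed from [HJ, PHJ], and the condition on $Dv_0$ from Serre [Se] and Grassin [G].

## 2. Weighted calculus

Implicit constants may depend on the order $k$. The letter $\ell$ denotes an integer that is **independent of $k$** and may be increased finitely many times. For $b>-1$ set
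$$
\|f\|_{k,b}^2=\sum_{j\le k}\int_\Omega w^{b+j}|\nabla^jf|^2,\qquad
|f|_k=\sum_{j\le k}\sup_\Omega w^{j/2}|\nabla^jf| .
$$
Leibniz's rule gives
$$
\begin{gathered}
\|f_1f_2\|_{k,b}\lesssim\sum_{j\le k}|f_1|_{k-j}\|f_2\|_{j,b},\qquad
|f_1f_2|_k\lesssim\sum_{j\le k}|f_1|_{k-j}|f_2|_j,\\
\|wf\|_{k,b}\lesssim\|f\|_{k,b+1}\lesssim\|f\|_{k,b}.
\end{gathered}\tag{5}
$$

**Lemma 1.** *For $f$ smooth in $\Omega$,*
$$
\|f\|_{k,b}\lesssim|f|_k\lesssim\|f\|_{k+\ell,b},\qquad |\nabla f|_k\lesssim|f|_{k+3}.
$$
*In particular, each of these families of norms defines the space $C^\infty(\overline\Omega)$ and its topology.*

*Proof.* The first inequality holds because $w^b$ is integrable. Integration along inward normals gives, for $\nu\ge0$,
$$
\sup w^\nu|f|\lesssim\sup w^{\nu+3/4}(|f|+|\nabla f|).\tag{6}
$$
Applying (6) twice to $w^{j/2}|\nabla^{j+1}f|$ proves the last inequality.

Sobolev's inequality on the ball of radius $\frac12\operatorname{dist}(x,\partial\Omega)$ about $x$ gives
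$$
|\nabla^jf(x)|\lesssim w(x)^{-(d+b+j)/2}\|f\|_{j+d,b}.
$$
Fix an integer $i\ge2(d+b)$ and apply (6) $i$ times to $w^{j/2}|\nabla^jf|$. Since $j/2+3i/4\ge(d+b+j+i)/2$, the result is bounded by $C\|f\|_{j+i+d,b}$. ∎

### 2.1 The energy

Let $G=(G^{ij})$ be a smooth, symmetric, positive definite matrix on $\overline\Omega$, and let $B$ be a smooth vector field. For $U=(\phi,u)$, with $\phi$ scalar and $u=(u_j)$, define
$$
LU=\big(wG^{ij}\partial_iu_j+\alpha G^{ij}(\partial_iw)u_j+wB\cdot\nabla\phi,\ \ \nabla\phi\big),
$$
and put $\|U\|_k=\|\phi\|_{k,\alpha-1}+\|u\|_{k,\alpha}$.

Let $\langle\cdot,\cdot\rangle$ be the inner product of tensors in which every index is contracted with $G$, and let $|\cdot|_G$ be its norm. For $k\ge1$ put $\operatorname{tr}\nabla^ku=G^{ij}\partial_i\nabla^{k-1}u_j$. Define
$$
\mathcal Q_k(U,U)=\int_\Omega w^{\alpha+k-1}|\nabla^k\phi|_G^2
+w^{\alpha+k}\Big(\frac{\alpha}{\alpha+k}|\nabla^ku|_G^2+\frac{k}{\alpha+k}|\operatorname{tr}\nabla^ku|_G^2\Big),\tag{7}
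$$
omitting the last term when $k=0$. The inner product $(\cdot,\cdot)_k=\sum_{j\le k}\mathcal Q_j$ defines a norm equivalent to $\|\cdot\|_k$.

**Lemma 2.** *For any $\alpha>0$ and $U\in C^\infty$,*
$$
|(LU,U)_k|\lesssim\|U\|_k\sum_{j\le k}\big(1+|(G,B)|_{k-j+\ell}\big)\|U\|_j .
$$
*The constant depends on $G$ only through upper and lower bounds for its eigenvalues.*

*Proof.* It suffices to estimate $\mathcal Q_k(LU,U)$. Write $\equiv$ for equality up to terms bounded by the stated right side, and put $\Phi=\nabla^k\phi$. Applying $\nabla^k$ to the first component of $LU$ gives
$$
wG^{ij}\partial_i\nabla^ku_j+k\operatorname{Sym}(\nabla w\otimes\operatorname{tr}\nabla^ku)
+\alpha G^{ij}(\partial_iw)\nabla^ku_j+wB\cdot\nabla\Phi,
$$
plus terms of the following four forms, with $i\le k$:
$$
\begin{gathered}
w\nabla G\,\nabla^ku,\qquad \nabla^i(wG)\nabla^{k+1-i}u\quad(i\ge2),\\
\nabla^i(G\nabla w)\nabla^{k-i}u\quad(i\ge1),\qquad \nabla^i(wB)\nabla^{k+1-i}\phi\quad(i\ge1).
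\end{gathered}
$$
Multiply each of these by $w^{(\alpha+k-1)/2}$, and give the derivative of $u$ or $\phi$ the weight it has in $\|U\|_k$. The powers of $w$ left for the differentiated coefficients are $\frac12$, $\frac{i-2}2$, $\frac{i-1}2$, $\frac{i-1}2$, respectively. By Lemma 1 their contributions are $\equiv0$. One integration by parts also gives $\int w^{\alpha+k}\langle B\cdot\nabla\Phi,\Phi\rangle\equiv0$. Here and below, boundary terms vanish because $\alpha+k>0$.

Since $\Phi$ is symmetric, the first term of (7) contributes $\equiv I_1+kI_2+\alpha I_3$, where
$$
\begin{aligned}
I_1&=\int w^{\alpha+k}\langle G^{ij}\partial_i\nabla^ku_j,\Phi\rangle,\\
I_2&=\int w^{\alpha+k-1}\langle\nabla w\otimes\operatorname{tr}\nabla^ku,\Phi\rangle,\\
I_3&=\int w^{\alpha+k-1}\langle G^{ij}(\partial_iw)\nabla^ku_j,\Phi\rangle .
\end{aligned}
$$
Integrate by parts once in each of the other two terms. Derivatives falling on $G$ produce at most $C\int w^{\alpha+k}|\nabla G||\Phi||\nabla^ku|$, so
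$$
\begin{aligned}
\int w^{\alpha+k}\langle\nabla^k\nabla\phi,\nabla^ku\rangle&\equiv-I_1-(\alpha+k)I_3,\\
\int w^{\alpha+k}\langle\operatorname{tr}\nabla^k\nabla\phi,\operatorname{tr}\nabla^ku\rangle&\equiv-I_1-(\alpha+k)I_2 .
\end{aligned}
$$
With the coefficients in (7), these add up to $-I_1-kI_2-\alpha I_3$, which cancels the first contribution. ∎

### 2.2 A degenerate elliptic operator

The next two lemmas are in the spirit of Baouendi and Goulaouic [BG].

**Lemma 3.** *Let $b>-1$, let $G,B$ be as above, and suppose that $w^{-b}\operatorname{div}(w^{b+1}B)\le1$. Then*
$$
\phi\longmapsto\phi-w^{-b}\operatorname{div}(w^{b+1}G\nabla\phi)+wB\cdot\nabla\phi
$$
*is a bijection of $C^\infty$.*

*Proof.* Let $V$ be the completion of $C^\infty$ in $\|\cdot\|_{1,b}$. The form
$$
\int w^b\phi\chi+w^{b+1}(G\nabla\phi\cdot\nabla\chi+\chi B\cdot\nabla\phi)
$$
is bounded and coercive on $V$. Hence each smooth right side $f$ has a unique weak solution $\phi\in V$, which is smooth in the interior. It remains to prove smoothness at the boundary.

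Use local coordinates $(x',y)$ with $y=w$. For $\chi\in V$ supported in the chart,
$$
\int y^bJ\phi\chi+y^{b+1}(\tilde G\nabla\phi\cdot\nabla\chi+\chi\tilde B\cdot\nabla\phi)
=\int y^bf_0\chi+y^{b+1}f_1\cdot\nabla\chi .\tag{8}
$$
The coefficients are smooth, $J$ and $\tilde G$ are positive, $f_0=Jf$, and $f_1=0$. All the following statements are local in the chart.

*Tangential derivatives.* Consider (8) for any $f_0,f_1$ with $f_0,\partial_{x'}f_0\in L^2(y^b)$ and $f_1,\partial_{x'}f_1\in L^2(y^{b+1})$. Take $\chi=-\Delta_{-h}(\psi^2\Delta_h\phi)$, where $\Delta_h$ is a tangential difference quotient and $\psi$ is a cutoff. Move $\Delta_{-h}$ onto the other factors. The principal terms control
$$
\int\psi^2\big(y^b|\Delta_h\phi|^2+y^{b+1}|\nabla\Delta_h\phi|^2\big).
$$
Every other term is at most a small multiple of this integral plus a constant, because $\int y^{b+1}|\Delta_h\phi|^2$ is bounded. Thus $\partial_{x'}\phi\in V$ locally. It satisfies (8) with right sides
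$$
\partial_{x'}f_0-(\partial_{x'}J)\phi-y(\partial_{x'}\tilde B)\cdot\nabla\phi,\qquad
\partial_{x'}f_1-(\partial_{x'}\tilde G)\nabla\phi .
$$
By induction, all tangential derivatives of our solution lie locally in $V$.

*Normal derivatives.* Let $S_j$ be the class of functions $F$ such that $\partial_y^i\partial_{x'}^\nu F\in L^2(y^b)$ for all $i\le j$ and all $\nu$. We have shown that $\phi,\,y\partial_y\phi\in S_0$. Put $\Xi=\tilde G^{di}\partial_i\phi$. Equation (8) says that $\partial_y(y^{b+1}\Xi)=y^bF$, where
$$
F=J(\phi-f)+y\tilde B\cdot\nabla\phi-y\sum_{i<d}\partial_i(\tilde G\nabla\phi)^i\in S_0 .
$$
Test functions need not vanish at $y=0$, so $y^{b+1}\Xi$ has zero trace there. Therefore
$$
\Xi=\mathsf HF,\qquad \mathsf HF(x',y):=\int_0^1\vartheta^bF(x',\vartheta y)\,d\vartheta .
$$
By Minkowski's inequality, $\mathsf H$ has norm at most $2/(b+1)$ on $L^2(y^b)$, and it preserves every $S_j$.

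If $\phi\in S_j$, then $F=F_1+y\partial_yF_2$ with $F_1,F_2\in S_j$. Integration by parts in $\vartheta$ gives $\mathsf H(y\partial_yF_2)=F_2-(b+1)\mathsf HF_2$. Hence $\Xi\in S_j$, and so $\phi\in S_{j+1}$ because $\tilde G^{dd}>0$. Induction and Lemma 1 finish the proof. ∎

Let $\Lambda=1-\operatorname{div}(w\nabla\,\cdot\,)$.

**Lemma 4.** *For $f\in C^\infty$, $\|\Lambda^kf\|_{L^2}\approx\|f\|_{2k,0}$.*

*Proof.* We use Hardy's inequality
$$
\int w^bf^2\lesssim\int w^{b+2}(f^2+|\nabla f|^2),\qquad b>-1 .
$$
It gives $\|\Lambda f\|_{k,0}\lesssim\|f\|_{k+2,0}$.

For the converse, apply Lemma 2 with $\alpha=1$, $G=\mathrm{Id}$, $B=0$ and $U=(f,\delta\nabla f)$. Then $LU=(\delta(f-\Lambda f),\nabla f)$. The second component contributes at least $\frac{\delta}{k+1}\|\nabla f\|_{k,1}^2$ to $(LU,U)_k$, while
$$
|(LU,U)_k|\lesssim\|f\|_{k,0}^2+\delta^2\|\nabla f\|_{k,1}^2 .
$$
Fixing $\delta>0$ small, we obtain
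$$
\|f\|_{k+1,0}^2\lesssim\|f\|_{k,0}^2+\sum_{j\le k}\Big|\int w^j\nabla^j\Lambda f\cdot\nabla^jf\Big| .
$$
For $k\ge1$, integrate by parts once in the term $j=k$ and use Hardy's inequality. The sum is then $\lesssim\|\Lambda f\|_{k-1,0}\|f\|_{k+1,0}$. Hence
$$
\|f\|_{k+1,0}\lesssim\|\Lambda f\|_{k-1,0}+\|f\|_{k,0}.
$$
Since $\|f\|_{1,0}\le\|\Lambda f\|_{L^2}$, induction gives $\|f\|_{k+2,0}\lesssim\|\Lambda f\|_{k,0}$. ∎

### 2.3 Tame spaces

We use Hamilton's terminology [H1]. A continuous map between graded Fréchet spaces is *tame* if, near each point, it satisfies $\|\Psi(x)\|_k\le C_k(1+\|x\|_{k+\ell})$ for all $k$. It is *smooth tame* if it is smooth and all its derivatives are tame. A graded space is *tame* if it is a tame direct summand of a space of sequences in a Banach space, graded by $\sum_ie^{ki}\|f_i\|$.

**Nash–Moser theorem** ([H1], Theorems II.3.1.1 and III.1.1.1). *Let $\Psi$ be a smooth tame map from an open subset of a tame space to a tame space. Suppose that every $D\Psi(x)$ is bijective, and that $(x,y)\mapsto D\Psi(x)^{-1}y$ is continuous and tame. Then $\Psi$ is locally invertible, with smooth tame local inverses.*

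The operator $\Lambda$ is symmetric on $L^2$, satisfies $\Lambda\ge1$, and is bijective on $C^\infty$ by Lemma 3. Its closure is therefore self-adjoint.

The common domain of the powers of $\Lambda$ is $C^\infty$. Indeed, if $f$ is in the domain of $\Lambda^k$, approximate $\Lambda^kf$ in $L^2$ by smooth functions and apply $\Lambda^{-k}$. Lemma 4 gives $\|f\|_{2k,0}<\infty$, and Lemma 1 applies.

Put $[f]_k=\|\Lambda^{k/2}f\|_{L^2}$. By Lemmas 1 and 4, the gradings $[\cdot]_k$, $|\cdot|_k$ and $\|\cdot\|_{k,b}$ bound one another with a fixed shift of $k$. By the spectral theorem, $[f]_k$ is log-convex in $k$.

From now on let $\tau=\log(1+t)$ with $t\in I$, and let a dot denote $\partial_\tau$. Set
$$
\sigma=d\kappa/2,\qquad \theta=\mu e^{-\sigma\tau},
$$
and fix $0<\beta<\min(1,\sigma)$. Define three spaces of scalar- or tensor-valued functions of $(\tau,x)$:

- $\mathcal E$ consists of the continuous $C^\infty$-valued $f$ for which every $\|f\|_{\mathcal E,k}=\sup_\tau e^{\beta\tau}[f]_k$ is finite.
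- $\mathcal A$ consists of the $C^1$, $C^\infty$-valued $f$ with $\dot f\in\mathcal E$. It is graded by $\sup_\tau[f]_k+\|\dot f\|_{\mathcal E,k}$.
- $\mathcal X$ consists of the $f\in\mathcal A$ with $\dot f\in\mathcal A$. It is graded by $\|f\|_{\mathcal A,k}+\|\dot f\|_{\mathcal A,k}$.

When $I$ is compact, the exponential weights play no role.

These three spaces and $C^\infty$ are tame. To see this, let $\Pi_i$ be the spectral projection of $\Lambda^{1/2}$ on $[e^i,e^{i+1})$. The maps $f\mapsto(\Pi_if)_i$ and $(f_i)\mapsto\sum_i\Pi_if_i$ are tame and compose to the identity. The Banach space is the one defined by the norm with $k=0$.

Sums and suprema preserve log-convexity, so all these gradings are log-convex. Nonnegative log-convex sequences $R_j,Z_j$ satisfy
$$
R_iR_j\le R_0R_{i+j},\qquad R_{k-j}Z_j\le R_0Z_k+R_kZ_0 .\tag{9}
$$
By (5), (9) and Lemma 1, the following operations are smooth tame:

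- spatial differentiation on each space, and $\partial_\tau:\mathcal A\to\mathcal E$;
- the products $\mathcal A\times\mathcal A\to\mathcal A$, $\mathcal X\times\mathcal X\to\mathcal X$ and $\mathcal A\times\mathcal E\to\mathcal E$;
- multiplication by $\theta$, from $\mathcal A$ to $\mathcal A$ and from $\mathcal A$ to $\mathcal E$.

So is $f\mapsto\Phi(f)$ for smooth $\Phi$, on the open subset of $\mathcal A$ or $\mathcal X$ where the range of $f$ has compact closure in the domain of $\Phi$. Indeed, the chain rule bounds $|\Phi(f)|_k$ by a constant plus products $\prod|f|_{i_j}$ with $\sum i_j\le k$. By (9), these are $\lesssim1+[f]_{k+\ell}$ when $[f]_\ell$ is bounded. Derivatives of $\Phi(f)$ in $\tau$ or in $f$ are products of the kinds already treated.

## 3. A linear system

For $U=(\phi,u)$ and a vector field $X$, consider
$$
\dot U+(\sigma\phi,u)+\theta LU=E(U,X)+f,\qquad \dot X=AU,\tag{10}
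$$
where
$$
E(U,X)=(E_1\phi+wE_2u+wE_3X,\ \ E_4\phi+E_5u+E_6X).
$$
Assume that $G,B,A\in\mathcal A$, that $G$ is symmetric and uniformly positive, and that $E_i,f\in\mathcal E$.

**Proposition 5.** *For smooth initial values, (10) has a unique solution that is $C^1$ in $\tau$ with values in $C^\infty$. It satisfies $U,\dot U\in\mathcal E$ and $X\in\mathcal X$. Moreover, with*
$$
R_k=1+\|(G,B,A)\|_{\mathcal A,k+\ell}+\sum_i\|E_i\|_{\mathcal E,k+\ell},\qquad
Z_k=[(U,X)(0)]_{k+\ell}+\|f\|_{\mathcal E,k+\ell},
$$
*we have*
$$
\|X\|_{\mathcal X,k}\lesssim Z_k+R_kZ_0 .\tag{11}
$$
*The constant depends on the coefficients only through bounds for $R_0$, $|\mu|$ and $G^{-1}$.*

*Proof. Estimates.* Given a solution, put
$$
Y_k=\sup_\tau\big(e^{\beta\tau}\|U\|_k+\|X\|_{k,\alpha}\big),\qquad
\Theta=Z_k+\sum_{j<k}R_{k-j}Y_j .
$$
Arguing by induction on $k$, we may assume $\Theta<\infty$. Let $\mathcal N=(U,U)_k^{1/2}$, computed with $G(\tau)$, and let $\nu=\min(1,\sigma)$.

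The form (7) has no terms coupling $\phi$ and $u$, so $((\sigma\phi,u),U)_k\ge\nu\mathcal N^2$. Also $|\theta|+|\dot G|\lesssim e^{-\beta\tau}$. Lemma 2 and (5) therefore give, almost everywhere,
$$
\begin{aligned}
\dot{\mathcal N}&\le-\nu\mathcal N+Ce^{-\beta\tau}\big(\mathcal N+\|X\|_{k,\alpha}+\Theta\big),\\
\partial_\tau\|X\|_{k,\alpha}&\le C_1\mathcal N+Ce^{-\beta\tau}\Theta .
\end{aligned}
$$
Thus $S=\mathcal N+(\nu/C_1)\|X\|_{k,\alpha}$ satisfies $\dot S\le Ce^{-\beta\tau}(S+\Theta)$. Gronwall's inequality gives $S\lesssim\Theta$. Inserting this in the first inequality and using $\beta<\nu$, we get $\mathcal N\lesssim e^{-\beta\tau}\Theta$.

Hence $Y_k\lesssim Z_k+\sum_{j<k}R_{k-j}Y_j$. Induction and (9) yield
$$
Y_k\lesssim\sum_{j\le k}R_{k-j}Z_j\lesssim Z_k+R_kZ_0 .
$$
This proves uniqueness. The equations express $\dot U$, $\dot X$ and $\ddot X=\dot AU+A\dot U$ as elements of $\mathcal E$. The product estimates then give (11), after increasing $\ell$.

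*Existence.* By uniqueness it suffices to work on a compact interval. For a small step $h$, define
$$
U^{i+1}+h\theta LU^{i+1}=U^i+h\big(E(U^i,X^i)-(\sigma\phi^i,u^i)+f\big),\qquad X^{i+1}=X^i+hAU^i,
$$
with all coefficients evaluated at $\tau=(i+1)h$. Put $\delta=h\theta$. If $\delta=0$, the step is explicit. Otherwise, eliminating $u^{i+1}$ leaves the following equation for $\phi=\phi^{i+1}$:
$$
\phi-w^{1-\alpha}\operatorname{div}(w^\alpha\delta^2G\nabla\phi)+w(\delta B+\delta^2\operatorname{div}G)\cdot\nabla\phi=\text{a known smooth function}.
$$
For small $h$, Lemma 3 with $b=\alpha-1$ solves it in $C^\infty$.

Pair the scheme with $U^{i+1}$ in $(\cdot,\cdot)_k$ at time $(i+1)h$. The norms at consecutive times differ by a factor $1+O(h)$. Writing $\mathcal N_i$ for the norm of $U^i$ at time $ih$, Lemma 2 gives
$$
(1-C_kh)\mathcal N_{i+1}\le(1+C_kh)\mathcal N_i+C_kh(\|X^i\|_{k,\alpha}+1).
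$$
Also $\|X^{i+1}\|_{k,\alpha}\le\|X^i\|_{k,\alpha}+C_kh\mathcal N_i$. For each $k$, the iterates are therefore bounded uniformly as $h\to0$. By the scheme, so are their difference quotients in time.

By Lemma 1 and the Arzelà–Ascoli theorem, a subsequence of the piecewise linear interpolants converges in every $C^k(\overline\Omega)$, uniformly in time. The limit solves the integrated form of (10), and hence (10). ∎

## 4. The linearized Euler equations

Put $\zeta=\eta/(1+t)$ and $P=H\Gamma v$. Then
$$
v=\zeta+\dot\zeta,\qquad q=\theta^2wQ,\qquad Q=g(\Gamma\det D\zeta)^{-\kappa},
$$
and (2) is equivalent to
$$
F:=\dot P+a(D\zeta)^{-T}\nabla r=0 .
$$
Let $\mathcal U$ be the open set of $(\zeta,\varepsilon,\mu,g,s)\in\mathcal X\times\mathbb R^2\times(C^\infty)^2$ for which $g>0$, $\inf\det D\zeta>0$, and the states lie in a compact set of admissible states. On $\mathcal U$ we have $v,Q,P,a\in\mathcal A$ and $r,\,H-1\in\theta^2\mathcal A$. By §2.3,
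$$
\Psi:\mathcal U\to\mathcal E\times\mathcal D,\qquad
\Psi(\zeta,\varepsilon,\mu,g,s)=\big(F;\ \varepsilon,\mu,g,s,\zeta(0),v(0)\big)
$$
is smooth tame.

**Proposition 6.** *The map $\Psi$ satisfies the hypotheses of the Nash–Moser theorem.*

*Proof.* The derivative is triangular with respect to $(\varepsilon,\mu,g,s)$, so we keep these fixed. Given $\tilde f\in\mathcal E$, we must solve $\delta F=\tilde f$ for a variation $z=\delta\zeta\in\mathcal X$ with prescribed $z(0)$ and $\dot z(0)$. We do not assume $F=0$. Below, $b_0,\dots,b_3$ denote coefficients in $\mathcal A$.

*Step 1: Eulerian variations.* Put $X=(D\zeta)^{-1}z$. For any quantity $f$, let $f'=\delta f-X\cdot\nabla f$; this is Alinhac's good unknown. The operation $f\mapsto f'$ obeys the product and chain rules, and $f'=-X\cdot\nabla f$ for $f=g,w,s$. Direct differentiation gives
$$
\begin{gathered}
v'=D\zeta\,\dot X,\qquad(\det D\zeta)'=\det D\zeta\,\operatorname{div}X,\\
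(\dot P)'=\partial_\tau(P')+DP\,\dot X,\qquad
\big((D\zeta)^{-T}\nabla r\big)'=(D\zeta)^{-T}\nabla r' .
\end{gathered}
$$
Write $\mathsf DX=w\operatorname{div}X+\alpha\nabla w\cdot X$. Then
$$
q'=-\kappa\theta^2Q\big(\mathsf DX+\varepsilon w\Gamma^2v\cdot v'+\alpha wX\cdot\nabla\log g\big).
$$
Since $r'=r_qq'+qm_ss'$, we obtain $r'=\theta\omega\phi$, where $\omega=\kappa Qr_q>0$ and
$$
\phi:=-\theta\big(\mathsf DX+\varepsilon w\Gamma^2v\cdot v'+wb_0\cdot X\big),\qquad
b_0=\alpha\nabla\log g+\frac{m_s\nabla s}{\kappa r_q}.\tag{12}
$$
In particular, $q'=\kappa\theta Q\phi+(qm_s/r_q)X\cdot\nabla s$.

Let $M=H\Gamma(\mathrm{Id}+\varepsilon\Gamma^2v\otimes v)$. This matrix is symmetric and positive definite, and $Mv=H\Gamma^3v$. We have
$$
P'=Mv'+\Gamma(H_qq'+H_ss')v .
$$
Put $W=a\omega(D\zeta)^{-T}$, and define $u$ by
$$
Wu:=Mv'+\kappa\theta Q\Gamma H_q\,\phi\,v .\tag{13}
$$
Since $q,H_s\in\theta^2\mathcal A$, it follows that $P'=Wu+\theta^2b_1X$.

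Solving (13) for $v'$ gives
$$
v'=M^{-1}Wu-\frac{\kappa\theta QH_q}{H\Gamma^2}\,\phi v .
$$
Thus (13) is equivalent to
$$
\dot X=G_0u+\theta\phi\,b_2,\qquad G_0=a\omega(D\zeta)^{-1}M^{-1}(D\zeta)^{-T}.\tag{14}
$$
The matrix $G_0\in\mathcal A$ is symmetric and uniformly positive.

Substitute the same expression for $v'$ into (12), and use $q=\theta^2wQ$. Given (14), definition (12) is equivalent to
$$
K:=\lambda\phi+\theta\big(\mathsf DX+wb_3\cdot u+wb_0\cdot X\big)=0 .\tag{15}
$$
Here $\lambda=1-\kappa\varepsilon q|v|^2H_q/H$ is the positive quantity from §1.1.

*Step 2: the equation for $u$.* By Step 1,
$$
\delta F=\partial_\tau(P')+DP\,\dot X+a(D\zeta)^{-T}\nabla r'+a'(D\zeta)^{-T}\nabla r+X\cdot\nabla F .
$$
We compute modulo undifferentiated multiples of $\phi,u,X$ with coefficients in $\mathcal E$.

- The first term is $W\dot u$, by (14) and because $\dot W\in\mathcal E$.
- Since $\nabla H$ and $Dv-D\zeta=D\dot\zeta$ lie in $\mathcal E$, so does $DP-M\,D\zeta$. The second term is therefore $Mv'$, and hence $Wu$.
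- The third term is $\theta W\nabla\phi$.
- The last two terms are negligible. Indeed $\nabla r,\nabla F\in\mathcal E$, and $a'$ is a combination of $\phi,u,X$ with coefficients in $\mathcal A$.

Consequently, under (14) and (15), the equation $\delta F=\tilde f$ is equivalent to
$$
\dot u+u+\theta\nabla\phi=E_4\phi+E_5u+E_6X+f_2,\qquad f_2=W^{-1}\tilde f,\tag{16}
$$
with $E_4,E_5,E_6\in\mathcal E$.

*Step 3: the equation for $\phi$.* Let $(\phi,u,X)$ be any triple satisfying (14) and (16). Since $\dot\theta=-\sigma\theta$,
$$
\dot K+\sigma K=\lambda(\dot\phi+\sigma\phi)+\dot\lambda\phi
+\theta\,\mathsf D(G_0u+\theta\phi b_2)+\theta w\,\partial_\tau(b_3\cdot u+b_0\cdot X).
$$
Expand $\mathsf D$, and eliminate $\dot X$ and $\dot u$ using (14) and (16). With
$$
G=G_0/\lambda,\qquad B=\theta(b_2-b_3)/\lambda,\qquad f_1=-\theta w\,b_3\cdot f_2/\lambda,
$$
the result is
$$
\lambda^{-1}(\dot K+\sigma K)=\dot\phi+\sigma\phi+\theta(LU)_1-E_1\phi-wE_2u-wE_3X-f_1 ,\tag{17}
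$$
where $(LU)_1$ is the first component of $LU$. To check the form of the remainder, note that every remaining term has a factor $\theta$ or $\dot\lambda$, and that those involving $u$ or $X$ also have a factor $w$. Thus $E_1,E_2,E_3\in\mathcal E$.

*Step 4: inversion.* By (14)–(17), a solution of the linearized problem gives a solution of (10) with $f=(f_1,f_2)$.

Conversely, compute $(U,X)(0)$ from $z(0)$ and $\dot z(0)$ using (12) and (13), and solve (10). Then $K(0)=0$, and (17) gives $\dot K+\sigma K=0$. Hence $K\equiv0$, and $z=D\zeta\,X\in\mathcal X$ solves the linearized problem with the prescribed initial values.

All coefficients above are tame functions of the point of $\mathcal U$, by §2.3. Proposition 5 therefore shows that $D\Psi$ is bijective and that its inverse $\mathcal V$ satisfies tame estimates. These estimates are linear in the right side and locally uniform in the base point. Continuity of $\mathcal V$ follows from them and the identity
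$$
\mathcal V(x)y-\mathcal V(x_0)y_0=\mathcal V(x)\big(y-D\Psi(x)\mathcal V(x_0)y_0\big).\qquad ∎
$$

## 5. Proofs of the theorems

Differentiating the formula for $q$ gives
$$
\dot q=-\kappa q\big(\varepsilon\Gamma^2v\cdot\dot v+\operatorname{tr}((D\zeta)^{-1}Dv)\big).
$$
Hence
$$
F=\widetilde M\dot v+a(D\zeta)^{-T}\nabla r-\kappa q\Gamma H_q\operatorname{tr}((D\zeta)^{-1}Dv)\,v,\tag{18}
$$
where $\widetilde M=M-\kappa\varepsilon q\Gamma^3H_q\,v\otimes v$. This matrix acts as $H\Gamma$ on $v^\perp$ and as $\lambda H\Gamma^3$ on $v$, so it is invertible. A zero of $F$ in $\mathcal U$ is therefore smooth in time, and it defines a regular solution.

Conversely, for a regular solution, $v$ and $\zeta$ are bounded in every $C^k$. By (18), $\dot v=O(e^{-2\sigma\tau})$ in every $C^k$. Since $\ddot\zeta+\dot\zeta=\dot v$ and $\beta<\min(1,\sigma)$, we get $\dot\zeta,\ddot\zeta\in\mathcal E$.

Thus **the regular solutions are exactly the zeros of $F$ in $\mathcal U$.** When $I=[0,\infty)$, this also shows that $\zeta$ and $v$ converge to a common limit $v_\infty$.

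### Proof of Theorem C

*Local existence.* We use Hamilton's time-translation argument [H2]. By (18), there is a quadratic polynomial $\zeta_*$ in $\tau$ that has the given initial values and satisfies $F(\zeta_*)|_{\tau=0}=0$. On a short interval it defines a point of $\mathcal U$.

Put $f=F(\zeta_*)$ and $f_\delta(\tau)=f(\max(\tau-\delta,0))$. Then $f_\delta\to f$ in $\mathcal E$ as $\delta\to0$. By Proposition 6 and the Nash–Moser theorem, $(f_\delta;\mathfrak d)$ is in the range of $\Psi$ for small $\delta>0$. Its preimage solves $F=0$ on $[0,\delta]$.

*Uniqueness.* We may assume that $I$ is compact. Suppose that two regular solutions $\zeta_1,\zeta_2$ with the same datum agree on $[0,\tau_0]$, where $\tau_0\geq0$ is not the right endpoint. Their difference and its first two time derivatives vanish at $\tau_0$; for $\tau_0=0$ this uses (18).

Choose a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
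$$
\zeta_\delta=\zeta_1+\chi\big((\tau-\tau_0)/\delta\big)(\zeta_2-\zeta_1).
$$
Then $\zeta_\delta\to\zeta_1$ in $\mathcal X$, and $F(\zeta_\delta)=0$ on $[0,\tau_0+\delta]$. Let $\Psi^{-1}$ be the local inverse near $\zeta_1$. For small $\delta$, the curve
$$
\vartheta\longmapsto\Psi^{-1}\big(\vartheta F(\zeta_\delta);\mathfrak d\big),\qquad0\le\vartheta\le1,
$$
joins $\zeta_1$ to $\zeta_\delta$. Its derivative solves the linearized problem with zero initial values and a source that vanishes on $[0,\tau_0+\delta]$. By Proposition 6 applied on that interval, the derivative vanishes there. Hence $\zeta_1=\zeta_\delta=\zeta_2$ on $[0,\tau_0+\delta]$, and uniqueness follows.

*Part (b).* Let $\mathfrak d_*\in\mathcal D_I$, and let $\Psi^{-1}$ be the local inverse at the corresponding point of $\mathcal U$. For $\mathfrak d$ near $\mathfrak d_*$, the point $\Psi^{-1}(0;\mathfrak d)$ gives a regular solution on $I$, and it depends smoothly on $\mathfrak d$. The linear map $\zeta\mapsto(\zeta,v)$ is continuous from $\mathcal X$ to each $C_b(I;C^k)$. This proves openness and smooth dependence.

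If the reference solution is embedded, the closure of $\{\zeta(\tau)\}$ in $C^1(\overline\Omega)$ is a compact set of embeddings. Embeddings form an open subset of $C^1(\overline\Omega)$, so nearby solutions are embedded. ∎

### Proof of Theorem A

By Theorem C, $\mathfrak d^\varepsilon\in\mathcal D_I$ for $\varepsilon$ near $0$, and embeddedness persists. The map $\varepsilon\mapsto(\zeta,v)$ is a smooth curve in each Banach space $C_b(I;C^k)$. So is $\varepsilon\mapsto(1+t)^{d\kappa}q/w=\mu^2Q$. Taylor's formula gives (4) and the density expansion, with
$$
\eta^{(j)}=\frac1{j!}\,\partial_\varepsilon^j\eta\big|_{\varepsilon=0}.
$$
Differentiating (2) in $\varepsilon$ shows that the $\eta^{(j)}$ solve the linear equations of the formal post-Newtonian hierarchy. By Proposition 6, those equations and the initial values determine them.

It remains to prove sharpness. For $p=\rho^\gamma$ we have $r=\rho^\kappa$, $m=1+\varepsilon r$ and $H=(1+\varepsilon r)^{\alpha+1}$. At $t=0$, both $r$ and $v$ are independent of $\varepsilon$. Up to errors $O(\varepsilon^2)$,
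$$
\begin{gathered}
\widetilde M=\big(1+\varepsilon(\alpha+1)r+\tfrac\varepsilon2|v|^2\big)\mathrm{Id}+\varepsilon v\otimes v,\\
a=(\alpha+1)\big(1+\varepsilon\alpha r-\tfrac\varepsilon2|v|^2\big),\qquad
q\Gamma H_q=\varepsilon(\alpha+1)r .
\end{gathered}
$$
Equation (18) at $t=0$ therefore gives
$$
\partial_t^2\eta^{(1)}=(\alpha+1)\big[(r+|v|^2)\nabla r+(v\cdot\nabla r)v+\kappa r(\operatorname{div}v)v\big].
$$
Completing the square in $v\cdot\nabla r$ shows that the scalar product of the bracket with $\nabla r$ is at least
$$
r|\nabla r|^2-\tfrac14\kappa^2r^2(\operatorname{div}v)^2 .
$$
On $\partial\Omega$ we have $r=0$ and $\nabla r\neq0$, so this is positive at interior points close to the boundary. Hence neither $\eta^{(1)}$ nor $\partial_t\eta^{(1)}$ vanishes identically on any interval $[0,T]$. ∎

### Proof of Theorem B

For $\mu=0$ and any $\varepsilon\in[0,c_0^{-2}]$, the free flow $\eta=x+tv_0(x)$ solves (2). Its states have $q=0$ and $\varepsilon|v_0|^2<1$, so they form a compact admissible set. With $\vartheta=1/(1+t)$,
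$$
D\zeta=\vartheta\,\mathrm{Id}+(1-\vartheta)Dv_0 .
$$
By the eigenvalue assumption, the determinant does not vanish for $(\vartheta,x)\in[0,1]\times\overline\Omega$. It is therefore bounded below by a positive constant, and the free flow is regular on $[0,\infty)$.

If $\Omega$ is convex and $Dv_0+Dv_0^T>0$, each map $\vartheta x+(1-\vartheta)v_0$ is strictly monotone. The free flow is then embedded.

Theorem C(b) and the compactness of $[0,c_0^{-2}]$ now give $\mu_0$. The solution depends smoothly on $(\varepsilon,\mu)$ in a neighbourhood of the compact rectangle $[0,c_0^{-2}]\times[0,\mu_0]$. Taylor's formula gives (4) uniformly there. ∎
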